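\documentclass{amsart}
\usepackage{amssymb,amsmath,times,hyperref}
\hypersetup{colorlinks=true, linkcolor=blue, citecolor=blue}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\G}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Trun}{\mathrm{Trun}}
\newcommand{\eps}{\varepsilon}

\title{The $\mathcal{G}$-invariant and short chains of flats of a matroid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bonin and Kung showed that the $\G$-invariant of a matroid is equivalent to its catenary data, which count maximal chains of flats by the sizes of their members. We determine how far the chains can be shortened. If no chain of nonempty proper cyclic flats of $M$ has more than $h$ members, then $\G(M)$ is an integral linear function of the numbers of chains of at most $h$ flats with given ranks and sizes. The same holds with arbitrary subsets in place of flats. For every $h\geq1$, both statements fail for chains of $h-1$ sets, even if nonlinear functions are allowed. For matroids of rank $r$ on $n$ elements, with $m=\min\{r,n-r\}\geq2$, chains of $m-1$ flats, or of $m-1$ subsets, always suffice. Thus the least $k$ for which Wakefield's $k$th chain Tutte polynomial determines the $\G$-invariant is at most $m-1$. We show that it equals $m-1$ when $n\geq20m$, that it is always at least $\lfloor m/5\rfloor$, and that it is less than $m-1$ when $n=2r\geq6$. We also answer a question of Bonin and Kung by showing that $\G(M)$ determines the $\G$-invariants of the connected components of $M$.
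\end{abstract}

\maketitle

\section{The $\G$-invariant and chains of sets}\label{sec:basics}

The $\G$-invariant originates in work of Derksen \cite{Derksen}, and Derksen and Fink \cite{DF} proved that it is universal among valuative matroid invariants. Bonin and Kung \cite{BK} found what it counts. We recall their theorem, using their notation and rational scalars.

Let $M$ be a matroid of rank $r$ on a set $E$ of size $n$. An \emph{$(n,r)$-sequence} is a word with $r$ ones and $n-r$ zeros. If the elements of $E$ are added one at a time in the order given by a permutation $\pi$, then the increments in rank form an $(n,r)$-sequence, the \emph{rank sequence} $\underline r(\pi)$. Let $\G(n,r)$ be the vector space with one basis symbol $[w]$ for each $(n,r)$-sequence $w$. The \emph{$\G$-invariant} of $M$ is
\[
\G(M)=\sum_\pi[\underline r(\pi)]\in\G(n,r).
\]
A \emph{flag} is a maximal chain $X_0\subset X_1\subset\cdots\subset X_r$ of flats. The \emph{catenary data} are the numbers $\nu(M;a_0,\ldots,a_r)$ of flags with $|X_0|=a_0$ and $|X_i-X_{i-1}|=a_i$ for $i\geq1$.

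\begin{thm}[Bonin and Kung {\cite[Theorem 3.3]{BK}}]\label{thm:BK}
For fixed $n$ and $r$, each of $\G(M)$ and the catenary data of $M$ is a linear function of the other.
\end{thm}

We ask how much of a flag is needed. The \emph{type} of a chain $X_1\subseteq\cdots\subseteq X_k$ of subsets of $E$, repetitions allowed, is the list of pairs $(|X_i|,r(X_i))$. Put
\[
S_k(M)=\sum_{X_1\subseteq\cdots\subseteq X_k}\ \prod_{i=1}^k\xi_i^{|X_i|}\eta_i^{r(X_i)},
\]
and let $F_k(M)$ be the same sum restricted to chains of flats. Both polynomials are multiplicative over direct sums. Their coefficients include the counts of shorter chains, since a chain can be padded with copies of $E$. Up to a change of variables, $S_1(M)$ is the Tutte polynomial and $S_k(M)$ is the $k$th \emph{chain Tutte polynomial} of Wakefield \cite{Wakefield}. He proved that $S_n$ determines $\G$. He left open the least $k$ for which $S_k$ does so, and suggested that $k=\min\{r,n-r\}$ may suffice \cite[Remark 5.32]{Wakefield}.

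A set is \emph{cyclic} if it is a union of circuits. The \emph{height} $h(M)$ is the greatest number of distinct sets in a chain of cyclic flats other than $\emptyset$ and $E$. Rank and nullity both increase strictly along such a chain, so $h(M)\leq\min\{r,n-r\}$. This inequality is strict if $M$ is nonempty and has no loops or coloops.

Several other descriptions of $\G(M)$ are known. Liu, Micha{\l}ek, and Weigert \cite{LMW} deduced from Theorem \ref{thm:BK} that it is equivalent to the matroidal mixed Eulerian numbers. Hampe \cite{Hampe} expanded a matroid in terms of its chains of cyclic flats; see also Ferroni and Fink \cite{FF} and Eberhardt \cite{Eberhardt}. These expansions involve only short chains when the height is small, but they require knowing which sets are cyclic flats. The result closest to ours is that of Ferroni and Schr\"oter \cite{FS}: the Tutte polynomial is a universal valuative invariant on elementary split matroids, which are the matroids of height at most $1$.

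Section \ref{sec:corners} contains preliminaries on sequences. In Section \ref{sec:short} we strengthen Theorem \ref{thm:BK} by showing that, for matroids of height at most $h$, the $\G$-invariant is an integral linear function of $F_h$, and also of $S_h$ (Theorem \ref{thm:main}). Most of our work goes into proving that this is optimal for every $h$ (Theorem \ref{thm:sharp}). We develop a criterion for two matroids to have the same short chains in Section \ref{sec:poly}, and construct such matroids in Section \ref{sec:constructions}. In Section \ref{sec:ranksize} we fix $n$ and $r$ instead of the height. There we solve Wakefield's problem exactly when $n\geq20\min\{r,n-r\}$, and up to a factor of about $5$ in general. We also show that the formula for the first range fails when $n=2r\geq 6$; the exact answer for $r$ near $n/2$ remains open. In the last section we settle the question on direct sums raised in \cite[Section 8]{BK}.

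We use two standard properties of the $\G$-invariant \cite[Propositions 4.1 and 4.3]{BK}. First, $\G(M^*)$ is obtained from $\G(M)$ by reversing and complementing each sequence. Second, $\G(M\oplus N)$ is the shuffle product of $\G(M)$ and $\G(N)$. By a theorem of Radford \cite{Radford}, the algebra $\bigoplus_{n,r}\G(n,r)$ with the shuffle product is a polynomial ring over $\mathbb Q$.

\section{Corners of sequences}\label{sec:corners}

For an $(n,r)$-sequence $w=w_1\ldots w_n$, put $w(p)=w_1+\cdots+w_p$. Write $u\trianglerighteq w$ if $u(p)\geq w(p)$ for all $p$. A \emph{corner} of $w$ is an index $p$ with $w_pw_{p+1}=01$. Let $c(w)$ be the number of corners, and let $\tau(w)$ be the list of pairs $(p,w(p))$, one for each corner. The sequence $w$ is determined by the sets of values of $w(p)$ and of $p-w(p)$ at its corners. These can be any subsets of $\{0,\ldots,r-1\}$ and $\{1,\ldots,n-r\}$ of equal size, so $\binom rj\binom{n-r}j$ sequences have exactly $j$ corners.

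\begin{lemma}\label{lem:corner}
If $u(p)\leq w(p)$ at every corner $p$ of $w$, then $w\trianglerighteq u$.
\end{lemma}

\begin{proof}
The inequality also holds for $p=0$ and $p=n$. Between two consecutive indices $p<p'$ at which it is given, $w$ has the form $1^a0^b$. For $p\leq q\leq p+a$ we have $u(q)\leq u(p)+q-p\leq w(q)$. For $p+a\leq q\leq p'$ we have $u(q)\leq u(p')\leq w(p')=w(q)$.
\end{proof}

Write $[p]=\{1,\ldots,p\}$. The \emph{nested matroid} $N_w$ on $[n]$ is built by reading $w$ from the left, adding a coloop for each $1$ and taking a free extension for each $0$. It is well known (see \cite{BdM}) that its cyclic flats other than $\emptyset$ and $[n]$ are the sets $[p]$ with $p$ a corner, and that
\begin{equation}\label{eq:nested}
r(A)=\min\{w(p)+|A-[p]|\,:\,p=0,\ p=n,\text{ or $p$ is a corner of }w\}.
\end{equation}
In particular, $h(N_w)=c(w)$. The first assertion of the next lemma goes back to Derksen and Fink \cite{DF}.

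\begin{lemma}\label{lem:nested}
The elements $\G(N_w)$ form a basis of $\G(n,r)$. If $N_u$ has a chain of subsets of type $\tau(w)$, then $w\trianglerighteq u$. The matroid $N_w$ has exactly one chain of subsets of type $\tau(w)$, and it consists of flats.
\end{lemma}

\begin{proof}
By \eqref{eq:nested}, every set $A$ has rank at least $u(|A|)$ in $N_u$. So every rank sequence $v$ of $N_u$ satisfies $v\trianglerighteq u$, and $u$ is one of them. This gives the first assertion and, with Lemma \ref{lem:corner}, the second.

Now let $p$ be a corner of $w$, and let $A$ have size $p$ and rank $w(p)$ in $N_w$. In \eqref{eq:nested}, the term for an index $p'>p$ exceeds $w(p)$ because $w_{p+1}=1$. The term for $p'<p$ is at least $w(p')+p-p'$, which exceeds $w(p)$ because $w_p=0$. So the minimum occurs at $p$, and $A=[p]$.
\end{proof}

\section{Short chains}\label{sec:short}

For a type $\tau$, let $s_\tau(M)$, $f_\tau(M)$, and $z_\tau(M)$ be the numbers of chains of that type consisting of subsets, of flats, and of cyclic flats, respectively. We write $s_w$ for $s_{\tau(w)}$, and similarly $f_w$ and $z_w$. Counts of this kind are known to be valuative (see \cite[Section 5]{BK} and \cite{FSlarge}). We need the explicit form given below; a similar inclusion/exclusion for flats appears in \cite[Section 2.3]{MVG}.

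If $\tau=((p_1,\rho_1),\ldots,(p_k,\rho_k))$, with $p_0=0$ and $p_{k+1}=n$, then $s_\tau(M)$ is the value at $\G(M)$ of the linear functional
\begin{equation}\label{eq:stau}
s_\tau([u])=\begin{cases}\prod_{i=0}^k1/(p_{i+1}-p_i)!&\text{if $u(p_i)=\rho_i$ for all $i$,}\\0&\text{otherwise.}\end{cases}
\end{equation}

\begin{lemma}\label{lem:linear}
The number of chains of type $\tau$ consisting of flats, of cyclic sets, or of cyclic flats is a linear combination of numbers $s_\sigma(M)$, with coefficients independent of $M$. The types $\sigma$ arise from $\tau$ as follows. For flats, a pair $(p_i+j_i,\rho_i)$ is inserted after each $(p_i,\rho_i)$. For cyclic sets, a pair $(p_i-l_i,\rho_i-l_i)$ is inserted before each $(p_i,\rho_i)$. For cyclic flats, both are inserted.
\end{lemma}

\begin{proof}
Put $X_0=\emptyset$ and $X_{k+1}=E$. The sets $X_1,\ldots,X_k$ are all flats if and only if $M|X_{i+1}/X_i$ has no loops for $1\leq i\leq k$. They are all cyclic if and only if $M|X_i/X_{i-1}$ has no coloops for $1\leq i\leq k$. Apply inclusion/exclusion, summing over sets $J_i$ of loops of the former minors and sets $I_i$ of coloops of the latter. The conditions on these sets are $r(X_i\cup J_i)=r(X_i)$ and $r(X_i-I_i)=r(X_i)-|I_i|$. No element is both a loop and a coloop, so $J_i$ and $I_{i+1}$ are disjoint. Hence the sets $X_i-I_i$, $X_i$, $X_i\cup J_i$ form a single chain, which determines the sets $I_i$ and $J_i$.
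\end{proof}

\begin{thm}\label{thm:main}
Fix $n$, $r$, and $h$. There are elements $\phi_w$ and $\psi_w$ of $\G(n,r)$, with integer coefficients, such that
\[
\G(M)=\sum_{w\,:\,c(w)\leq h}f_w(M)\,\phi_w=\sum_{w\,:\,c(w)\leq h}s_w(M)\,\psi_w
\]
for every matroid $M$ of rank $r$ on $n$ elements with $h(M)\leq h$. In particular, among matroids of height at most $h$, each of $F_h(M)$ and $S_h(M)$ determines $\G(M)$.
\end{thm}

\begin{proof}
Write $\G(M)=\sum_u\lambda_u\G(N_u)$, and choose $w$ with $\lambda_w\neq0$ and $c(w)$ as large as possible. The number $z_w(N_u)$ is $1$ if $\tau(w)$ is a sublist of $\tau(u)$, and is $0$ otherwise. By Lemma \ref{lem:linear}, $z_w$ is a linear function of the $\G$-invariant, so $z_w(M)=\lambda_w\neq0$. Hence $c(w)\leq h$. We conclude that $\lambda_u=0$ whenever $c(u)>h$, a fact that also follows from Hampe's expansion \cite{Hampe,FF}.

By Lemma \ref{lem:linear} again,
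\[
f_w(M)=\sum_{u\,:\,c(u)\leq h}\lambda_u\,f_w(N_u).
\]
By Lemma \ref{lem:nested}, the matrix $(f_w(N_u))$, indexed by the sequences with at most $h$ corners, is unitriangular with respect to $\trianglerighteq$. Its inverse is therefore an integer matrix, and it expresses each $\lambda_u$ in terms of the numbers $f_w(M)$. The same argument applies to $(s_w(N_u))$.
\end{proof}

Each sum has $\sum_{j\leq h}\binom rj\binom{n-r}j$ terms. No linear formula can have fewer, since that many independent elements $\G(N_w)$ come from matroids of height at most $h$. The case $h=1$ for subsets is the theorem of Ferroni and Schr\"oter cited above.

To recover Theorem \ref{thm:BK}, we erase flats from flags. The argument is the one used for truncations in the erratum to \cite{BK}. If $\{0,r\}\subseteq R\subseteq\{0,\ldots,r\}$, then an \emph{$R$-chain} is a chain with one flat $X_i$ of each rank $i\in R$.

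\begin{lemma}\label{lem:erase}
Suppose that $0<i<r$ and $i-1,i\in R$, and let $j$ be the next member of $R$ after $i$. The number of $(R-\{i\})$-chains with given sizes is the sum of $|X_i-X_{i-1}|/|X_j-X_{i-1}|$ over all $R$-chains that have those sizes at the ranks other than $i$.
\end{lemma}

\begin{proof}
As $X_i$ ranges over the rank-$i$ flats between $X_{i-1}$ and $X_j$, the sets $X_i-X_{i-1}$ partition $X_j-X_{i-1}$.
\end{proof}

Erasing ranks in decreasing order expresses every $f_\tau(M)$ linearly in the catenary data. Thus Theorem \ref{thm:main} and Lemma \ref{lem:linear} together contain Theorem \ref{thm:BK}. At the cost of longer chains, we need to bound the height of only one of the two matroids being compared.

\begin{cor}
If $h(M)\leq h$ and $N$ is any matroid with $S_{3h+3}(N)=S_{3h+3}(M)$, then $\G(N)=\G(M)$.
\end{cor}

\begin{proof}
By Lemma \ref{lem:linear}, $S_{3h+3}$ determines the counts of chains of $h+1$ cyclic flats. So $h(N)\leq h$, and Theorem \ref{thm:main} applies.
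\end{proof}

We next identify the information that $S_k$ loses. The occurrences of $01$ in a sequence $w$ are disjoint. Let $K_w\in\G(n,r)$ be obtained by replacing each of them by the \emph{bracket} $(01-10)$ and expanding. For instance,
\[
K_{10101}=[10101]-[11001]-[10110]+[11010].
\]
Every term $[u]$ of $K_w$ has $u\trianglerighteq w$, and $[w]$ has coefficient $1$, so the elements $K_w$ form a basis. By \eqref{eq:stau}, we may regard $S_k$ as a linear map on $\G(n,r)$. For $k=1$, the dimension below was found by Kung \cite{Kung}.

\begin{prop}\label{prop:kernel}
The kernel of $S_k$ on $\G(n,r)$ has basis $\{K_w:c(w)>k\}$, and the image has dimension $\sum_{j\leq k}\binom rj\binom{n-r}j$. Hence $\G(M)$ is a linear function of $S_k(M)$, on all matroids of rank $r$ on $n$ elements, if and only if $k\geq\min\{r,n-r\}$.
\end{prop}

\begin{proof}
If $c(w)>k$ and $\tau$ has $k$ entries, then some corner $p$ of $w$ is not among the sizes in $\tau$. Switching the bracket at $p$ changes the sign of a term $[u]$ of $K_w$, and changes $u(q)$ only for $q=p$. So $s_\tau(K_w)=0$. On the other hand, the functionals $s_w$ with $c(w)\leq k$ are independent by Lemma \ref{lem:nested}. Comparing dimensions completes the proof.
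\end{proof}

\section{Catenary polynomials}\label{sec:poly}

Proposition \ref{prop:kernel} concerns linear combinations of matroids. It does not provide two matroids whose $\G$-invariants differ by a nonzero element of the kernel. To find such pairs, we describe the kernel in terms of catenary data. For a loopless matroid $M$ of rank $r\geq1$, put
\[
C(M)=\sum\nu(M;0,a_1,\ldots,a_r)\,x_1^{a_1}\cdots x_r^{a_r}.
\]
Let $y_i=x_i-x_{i+1}$ for $i<r$, let $y_r=x_r$, and let $\partial=\partial^r/\partial x_1\cdots\partial x_r$. On the span of the symbols that start with $1$, define an injective linear map by
\[
\Theta\bigl([10^{b_1}10^{b_2}\ldots10^{b_r}]\bigr)=\prod_{i=1}^r\frac{y_i^{b_i}}{b_i!}.
\]
The next lemma is a generating-function form of Theorem \ref{thm:BK}.

\begin{lemma}\label{lem:theta}
If $M$ is loopless, then $\Theta(\G(M))=\partial\,C(M)$.
\end{lemma}

\begin{proof}
Give the elements independent uniform weights in $[0,1]$, and list them by decreasing weight. Let $x_1>\cdots>x_r$ be the weights of the elements at which the rank increases. We compute their joint density in two ways.

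A permutation with rank sequence $10^{b_1}\ldots10^{b_r}$ contributes $\prod y_i^{b_i}/b_i!$, since $b_i$ specified elements must lie, in a specified order, in an interval of length $y_i$. So the density is $\Theta(\G(M))$.

The closures of the initial segments of the list form a given flag $(X_i)$ exactly when the largest weights in $X_1-X_0,\ldots,X_r-X_{r-1}$ are decreasing. These largest weights are then $x_1,\ldots,x_r$. So a flag with $|X_i-X_{i-1}|=a_i$ contributes $\prod a_ix_i^{a_i-1}$, and the density is $\partial\,C(M)$.
\end{proof}

\begin{ex}
For $M=M(K_4)$ we have $C(M)=6x_1x_2x_3^4+12x_1x_2^2x_3^3$, so $\partial\,C(M)=96y_3^3+72y_2y_3^2$. This gives $\G(M)=576\,[111000]+144\,[110100]$, in agreement with \cite[Example 3.8]{BK}.
\end{ex}

For a polynomial $P$, let $P_+$ be the sum of its terms that are divisible by $x_1\cdots x_r$. Then $\partial P=\partial P_+$, and $\partial P$ determines $P_+$. In the $y$ variables,
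\[
\partial=\frac{\partial}{\partial y_1}\prod_{i=2}^r\Bigl(\frac{\partial}{\partial y_i}-\frac{\partial}{\partial y_{i-1}}\Bigr).
\]
Under $\Theta$, the $i$th factor deletes the $0$ to the right of the $i$th $1$ or, with a minus sign, the $0$ to its left. So if $b_1,\ldots,b_{r-1}\geq2$ and $b_r\geq1$, then
\begin{equation}\label{eq:brackets}
\partial\prod_{i=1}^r\frac{y_i^{b_i}}{b_i!}=\Theta\bigl(1\,0^{b_1-2}(01-10)\,0^{b_2-2}(01-10)\cdots0^{b_{r-1}-2}(01-10)\,0^{b_r-1}\bigr).
\end{equation}
The argument of $\Theta$ here is an element $K_w$ with $c(w)=r-1$.

\begin{lemma}\label{lem:criterion}
Let $r,t\geq2$, and let the $M_\alpha$ be loopless matroids of rank $r$ on $n$ elements. Suppose that $\sum\lambda_\alpha C(M_\alpha)=P_+$, where $P$ is homogeneous of degree $n$ and divisible by $(y_1\cdots y_{r-1})^ty_r$. Then
\begin{itemize}
\item[(a)] $\sum\lambda_\alpha S_{r-2}(M_\alpha)=0$;
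\item[(b)] if $P_+=P$, then $\sum\lambda_\alpha F_{r-2}(M_\alpha)=0$;
\item[(c)] if $t\geq3$, then $\sum\lambda_\alpha F_{r-2}(M_\alpha^*)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:theta}, $\sum\lambda_\alpha\G(M_\alpha)$ is a linear combination of the elements $K_w$ that appear in \eqref{eq:brackets}, with $b_1,\ldots,b_{r-1}\geq t$. So (a) follows from Proposition \ref{prop:kernel}.

For (b), a type with $r-2$ entries omits some rank in $\{1,\ldots,r-1\}$. Let $i$ be the largest omitted rank. Since $y_i^2$ divides $P$, the polynomial $x_i\,\partial P/\partial x_i$ vanishes when $x_{i+1}=x_i$. By Lemma \ref{lem:erase}, this says that the weighted sum of the counts of $(\{0,\ldots,r\}-\{i\})$-chains is zero, for every choice of sizes. Now use Lemma \ref{lem:erase} to erase the other omitted ranks in decreasing order.

For (c), the flats of $M^*$ are the complements of the cyclic sets of $M$. By Lemma \ref{lem:linear}, it suffices to show that $s_\sigma(K_w)=0$ when $\sigma$ is made up of $r-2$ couples $(p-l,\rho-l),(p,\rho)$. For a term $[u]$ of $K_w$, the value $u(q)$ depends on the choice made in a bracket only if $q$ is the first position of that bracket. Since $t\geq3$, any two brackets are separated by a fixed $0$. If, for some couple, $p-l$ and $p$ are the first positions of different brackets, then no term has $u(p)-u(p-l)=l$, and so $s_\sigma(K_w)=0$. Otherwise each couple involves at most one of the $r-1$ brackets. Switching a bracket that is not involved then cancels the terms in pairs.
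\end{proof}

\section{Matroids with the same short chains}\label{sec:constructions}

We first find an alternating sum of matroids to which Lemma \ref{lem:criterion} applies. We then place all of its terms, as flats, in one matroid whose size is linear in the rank. Collapsing either the even terms or the odd terms to hyperplanes gives the two matroids that we want. Separating configurations by parity is a familiar way to fool local invariants; compare the graphs of Cai, F\"urer, and Immerman \cite{CFI}.

\subsection{Paths of lines}

Fix $r,t\geq2$ and $\delta\in\{0,1\}$, and let $e_1,\ldots,e_r$ be a basis of $\mathbb Q^r$. For a $0,1$-matrix $\eps=(\eps_{ij})$ with $r-1$ rows and $t$ columns, let $P_\eps$ be the matroid of the following list of vectors:
\begin{itemize}
\item $e_i+j\,\eps_{ij}\,e_{i+1}$, for $1\leq i<r$ and $1\leq j\leq t$;
\item $\delta$ further copies of each of $e_1,\ldots,e_{r-1}$, and one copy of $e_r$.
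\end{itemize}
This matroid is loopless and has rank $r$. Let $|\eps|$ be the number of ones in $\eps$.

\begin{lemma}\label{lem:paths}
Let $P=(y_1\cdots y_{r-1})^t(x_1\cdots x_{r-1})^\delta x_r$. Then
\[
\sum_\eps(-1)^{|\eps|}C(P_\eps)=P_+\neq0.
\]
\end{lemma}

\begin{proof}
Let $U$ be the matroid of all the vectors $e_i$ and $e_i+je_{i+1}$ above. Given a flag of $U$, let $\ell(v)$ be the rank of its first member that contains $v$. Put
\[
\widehat C_\eps=\sum_{\text{flags of }U}\ \prod_{v\text{ in the list for }P_\eps}x_{\ell(v)}.
\]
Restriction and span are inverse bijections between the flags of $U$ that gain an element of $P_\eps$ at every step and the flags of $P_\eps$. Hence $(\widehat C_\eps)_+=C(P_\eps)$. Summing over each entry of $\eps$ separately gives
\[
\sum_\eps(-1)^{|\eps|}\widehat C_\eps=\sum_{\text{flags of }U}x_{\ell(e_r)}\prod_{i=1}^{r-1}\Bigl(x_{\ell(e_i)}^\delta\prod_{j=1}^t\bigl(x_{\ell(e_i)}-x_{\ell(e_i+je_{i+1})}\bigr)\Bigr).
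\]

A flat that contains two points of a line contains the whole line. So $\ell$ takes its maximum value on a line at all points but at most one. For a flag that contributes a nonzero term, $\ell(e_i)$ differs from the values of $\ell$ at $t\geq2$ other points of the line spanned by $e_i$ and $e_{i+1}$. Therefore $e_i$ is the exceptional point, and
\[
\ell(e_i)<\ell(e_{i+1})=\ell(e_i+je_{i+1}).
\]
This forces $\ell(e_i)=i$ for all $i$. Only one flag has this property, and its term is $P$. Finally, $(x_1\cdots x_{r-1})^{t+\delta}x_r$ has coefficient $1$ in $P$, so $P_+\neq0$.
\end{proof}

\subsection{Collapsing flats}

Let $L$ be a loopless matroid on $n$ elements whose rank exceeds $r\geq2$. Call a family $\cH$ of rank-$r$ flats of $L$ \emph{separated} if any two of its members meet in rank at most $r-2$. In the truncation of $L$ to rank $r+1$, the members of $\cH$ are then hyperplanes, no two of which form a modular pair. So $\cH\cup\{E(L)\}$ is a modular cut of that truncation. Let $L_\cH$ be the corresponding elementary quotient (see \cite[Chapter 7]{Oxley}). It is a loopless matroid of rank $r$. A set $A$ has rank $r-1$ in $L_\cH$ if its closure in $L$ belongs to $\cH$, and has rank $\min\{r_L(A),r\}$ otherwise. The flats of rank at most $r-2$ are those of $L$. The hyperplanes are the members of $\cH$ and the rank-$(r-1)$ flats of $L$ that lie in no member of $\cH$.

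Let $\cH_+$ and $\cH_-$ be separated families, all of whose members have the same size $n_0$. Put $M_+=L_{\cH_+}$ and $M_-=L_{\cH_-}$. We write $\sum_H\pm$ for the sum over $H\in\cH_+$ minus the sum over $H\in\cH_-$, and $\Trun$ for truncation by one.

\begin{lemma}\label{lem:collapse}
With this notation,
\begin{equation}\label{eq:collapse}
C(M_+)-C(M_-)=x_r^{\,n-n_0}\Bigl(\sum_H\pm\,C(\Trun(L|H))-\sum_H\pm\,C(L|H)\Bigr).
\end{equation}
If $\sum_H\pm\,\G(L|H)\neq0$, then $\G(M_+)\neq\G(M_-)$. If $\sum_H\pm\,S_k(L|H)=0$, then $S_k(M_+)=S_k(M_-)$.
\end{lemma}

\begin{proof}
We compare $L_\cH$ with $L_\emptyset$, the truncation of $L$ to rank $r$. For each $H\in\cH$, we lose the flags whose hyperplane lies in $H$, and these correspond to the flags of $L|H$. None is lost twice, since $\cH$ is separated. We gain the flags whose hyperplane is $H$, and these correspond to the flags of $\Trun(L|H)$. This proves \eqref{eq:collapse}. The first sum in \eqref{eq:collapse} does not involve $x_r$, while the second is divisible by $x_r$. So they cannot cancel unless both are zero, and the second assertion follows from Lemma \ref{lem:theta}.

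A chain $A_1\subseteq\cdots\subseteq A_k$ has different types in $L_\cH$ and $L_\emptyset$ only if one of its sets spans, in $L$, some $H\in\cH$. This $H$ is unique, since nested sets of equal rank have the same closure. Let $l$ be the last index with $A_l\subseteq H$. Then $A_l$ spans $H$, and the later sets have rank $r$ in both matroids. The number of ways to choose the later sets with given sizes depends only on $n$, $n_0$, and $|A_l|$. The type of $A_1\subseteq\cdots\subseteq A_l$ in either matroid is determined by its type in $L|H$. Hence
\[
S_k(L_\cH)-S_k(L_\emptyset)=\sum_{H\in\cH}\Lambda\bigl(S_k(L|H)\bigr)
\]
for a linear map $\Lambda$ that depends only on $k$, $r$, $n$, and $n_0$. This gives the last assertion.
\end{proof}

\subsection{Layers}

There are exponentially many matroids $P_\eps$, but they can share their elements.

\begin{prop}\label{prop:layers}
For each $r\geq2$, there are loopless rank-$r$ matroids $M_+$ and $M_-$, with $\G(M_+)\neq\G(M_-)$, of each of the following kinds:
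\begin{itemize}
\item[(a)] on $20r-16$ elements, with the same $S_{r-2}$;
\item[(b)] on $24r-20$ elements, with the same $S_{r-2}$ and the same $F_{r-2}$;
\item[(c)] on $116r-108$ elements, with $F_{r-2}(M_+^*)=F_{r-2}(M_-^*)$.
\end{itemize}
\end{prop}

\begin{proof}
Let $(t,\delta)$ be $(2,0)$, $(2,1)$, or $(3,1)$, respectively. Take independent vectors $e_{i,\alpha}$ for $1\leq i\leq r$ and $\alpha\in\{0,1\}^t$. Let $L$ be the matroid of the following list:
\begin{itemize}
\item for each $i<r$, each $\alpha$, and each $j$ with $\alpha_j=0$, one copy of $e_{i,\alpha}$;
\item for each $i<r$, each $\alpha$, and each $j$ with $\alpha_j=1$, the $2^t$ vectors $e_{i,\alpha}+je_{i+1,\beta}$, where $\beta\in\{0,1\}^t$;
\item $\delta$ further copies of each $e_{i,\alpha}$ with $i<r$, and one copy of each $e_{r,\alpha}$.
\end{itemize}
Then $L$ has rank $2^tr$, and its size is
\[
n=(r-1)\bigl(t\,2^{t-1}(2^t+1)+\delta\,2^t\bigr)+2^t,
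\]
which takes the three stated values.

Given a matrix $\eps$ with rows $\eps_1,\ldots,\eps_{r-1}$, let $\eps_r$ be the sum of these rows modulo $2$. Let $H_\eps$ be the set of elements of $L$ in the span of $e_{1,\eps_1},\ldots,e_{r,\eps_r}$. This is a flat, and $L|H_\eps$ is isomorphic to $P_\eps$. Two distinct lists $(\eps_1,\ldots,\eps_r)$ differ in at least two places, so the corresponding flats meet in rank at most $r-2$. Let $\cH_+$ consist of the $H_\eps$ with $|\eps|$ even, and $\cH_-$ of those with $|\eps|$ odd.

Let $P$ be as in Lemma \ref{lem:paths}. That lemma and Lemma \ref{lem:criterion}(a) give $\sum_H\pm\,\G(L|H)\neq0$ and $\sum_H\pm\,S_{r-2}(L|H)=0$. By Lemma \ref{lem:collapse}, $M_+$ and $M_-$ have different $\G$-invariants and the same $S_{r-2}$.

Now let $\delta=1$, so that $P_+=P$. The coefficients of $C(\Trun(L|H))$ count chains of $r-2$ flats of $L|H$. By Lemma \ref{lem:criterion}(b), the first sum in \eqref{eq:collapse} is therefore zero, and
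\[
C(M_+)-C(M_-)=-x_r^{\,n-n_0}P.
\]
Applying parts (b) and (c) of Lemma \ref{lem:criterion} to this difference finishes the proof.
\end{proof}

We can now show that Theorem \ref{thm:main} is optimal for every height.

\begin{thm}\label{thm:sharp}
For every $h\geq1$, there are two matroids of rank $h+1$ on $24h+4$ elements, both of height at most $h$, that have the same $F_{h-1}$ and the same $S_{h-1}$ but different $\G$-invariants. They have different $F_h$ and different $S_h$. In particular, each chain Tutte polynomial is strictly stronger than the one before it.
\end{thm}

\begin{proof}
Take $r=h+1$ in Proposition \ref{prop:layers}(b). A loopless matroid of rank $h+1$ has height at most $h$. The second assertion then follows from Theorem \ref{thm:main}.
\end{proof}

\subsection{Series pairs}

When the rank and the nullity are comparable, the following variant is more economical.

\begin{prop}\label{prop:series}
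For each $d\geq1$, there are two matroids of rank $3d+2$ and nullity $5d$ that have the same $S_{d-1}$ but different $\G$-invariants.
\end{prop}

\begin{proof}
For a matroid $N$, let $N'$ be obtained by replacing each element by two elements in series. The rank of a set in $N'$ is the number of pairs that it meets, plus the rank in $N$ of the set of pairs that it contains. A chain in $N'$ yields a chain in $N$ by recording the pairs contained in each set. The total contribution to $S_k(N')$ of the chains that yield a given chain of $N$ depends only on the type of that chain and on $|E(N)|$. So $S_k(N')$ is a linear function of $S_k(N)$. Also, $(N')^*$ is obtained from $N^*$ by doubling each element in parallel, which doubles every part $a_i$ in the catenary data. So, by Theorem \ref{thm:BK}, $\G(N')$ is the image of $\G(N)$ under an injective linear map.

Take the matroids $P_\eps$ of rank $d+1$ with $t=2$ and $\delta=0$. By the remarks above and Lemmas \ref{lem:criterion}(a) and \ref{lem:paths},
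\[
\sum_\eps(-1)^{|\eps|}S_{d-1}(P'_\eps)=0\qquad\text{and}\qquad\sum_\eps(-1)^{|\eps|}\G(P'_\eps)\neq0.
\]
Adjoin to $e_1,\ldots,e_{d+1}$ new independent vectors $z$ and $z_{ijb}$, where $1\leq i\leq d$, $j\in\{1,2\}$, and $b\in\{0,1\}$. Let $L$ be the matroid of the $8d+2$ vectors
\[
z,\qquad z+e_{d+1},\qquad z_{ijb},\qquad z_{ijb}+e_i+jb\,e_{i+1}.
\]
Its rank is $5d+2$. Let $H_\eps$ be the set of its elements in the span of $z$, the $e_i$, and the $z_{ijb}$ with $b=\eps_{ij}$. This is a flat of rank $3d+2$, and $L|H_\eps$ is isomorphic to $P'_\eps$. Two distinct matrices of the same parity differ in at least two entries, so each parity class gives a separated family. Now apply Lemma \ref{lem:collapse} with $r=3d+2$.
\end{proof}

\section{Chain lengths for a given rank and size}\label{sec:ranksize}

Let $\kappa_S(n,r)$ be the least $k$ such that any two matroids of rank $r$ on $n$ elements with the same $S_k$ have the same $\G$-invariant. Define $\kappa_F(n,r)$ in the same way using $F_k$. Proposition \ref{prop:kernel} answers the linear version of Wakefield's question for all $n$ and $r$. The next theorem treats the question without the assumption of linearity.

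\begin{thm}\label{thm:kappa}
Let $m=\min\{r,n-r\}\geq2$. Then
\[
\lfloor m/5\rfloor\leq\kappa_S(n,r)\leq m-1\qquad\text{and}\qquad\lfloor m/10\rfloor\leq\kappa_F(n,r)\leq m-1.
\]
If $n\geq20m$, then $\kappa_S(n,r)=m-1$. If $n\geq24r$ or $n\geq116(n-r)$, then $\kappa_F(n,r)=m-1$.
\end{thm}

\begin{proof}
Suppose that $M$ and $N$ have the same $S_{m-1}$ or the same $F_{m-1}$. Each of $S_1$ and $F_1$ determines the number of loops and the number of coloops. Delete these elements from both matroids. By multiplicativity, the remaining matroids still have the same $S_{m-1}$ or $F_{m-1}$, and they have height at most $m-1$. By Theorem \ref{thm:main} they have the same $\G$-invariant, and hence so do $M$ and $N$.

For the lower bounds, note that adding the same numbers of loops and coloops to two matroids preserves the equality of $S_k$ or of $F_k$. It also keeps distinct $\G$-invariants distinct, since the shuffle algebra is a domain. Duality preserves the equality of $S_k$ and the distinctness of $\G$-invariants.

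The exact values now follow from Proposition \ref{prop:layers}, applied with rank $m$. If $m=r$, use part (a) for $\kappa_S$ and part (b) for $\kappa_F$, and add loops. If $m=n-r$, use the duals of the matroids in part (a) for $\kappa_S$ and in part (c) for $\kappa_F$, and add coloops.

Finally, let $d=\lfloor m/5\rfloor$. We may assume that $d\geq1$, and then $3d+2\leq5d\leq m$. Adding loops and coloops to the matroids of Proposition \ref{prop:series} gives $\kappa_S(n,r)\geq d$. By Lemma \ref{lem:linear}, $S_{2k}$ determines $F_k$, so $\kappa_F(n,r)\geq d/2$.
\end{proof}

One might expect that $\kappa_S(n,r)=m-1$ whenever $m\geq2$. This is false.

\begin{prop}\label{prop:middle}
If $r\geq3$, then $\kappa_S(2r,r)\leq r-2$.
\end{prop}

\begin{proof}
Suppose that $M$ and $N$ have rank $r$, size $2r$, and the same $S_{r-2}$, but that $\Delta=\G(M)-\G(N)$ is nonzero. They have the same numbers of loops and coloops. Both numbers are zero, since otherwise deleting these elements would leave matroids of height at most $r-2$, and Theorem \ref{thm:main} would give $\Delta=0$. So every sequence that occurs in $\Delta$ starts with $1$ and ends with $0$.

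By Proposition \ref{prop:kernel}, $\Delta=\sum\lambda_wK_w$, summed over sequences with at least $r-1$ corners. Each minimal $w$ with $\lambda_w\neq0$ occurs in $\Delta$, and so starts with $1$ and ends with $0$. Hence so does every $w$ with $\lambda_w\neq0$. The only such sequence with at least $r-1$ corners is $w=(10)^r$. Thus $\Delta=\lambda K_w$ with $\lambda\neq0$. By \eqref{eq:stau}, $s_w(M)\neq s_w(N)$. By \eqref{eq:brackets} and Lemma \ref{lem:theta},
\[
C(M)-C(N)=2^{-r}\lambda\,(y_1^2\cdots y_r^2)_+,
\]
in which $x_1^2\cdots x_r^2$ has a nonzero coefficient. So one of the matroids, say $M$, has a flag that gains exactly two elements at each step. Choosing one element from each step gives a basis, so $E(M)$ is a union of two bases. Hence $|A|\leq2r(A)$ for all sets $A$ in $M$. Since $S_1(M)=S_1(N)$, the same holds in $N$.

Call $A$ \emph{tight} if $|A|=2r(A)$. By submodularity, the tight sets of each matroid are closed under union and intersection, and so form a distributive lattice. A chain of distinct nonempty proper tight sets has at most $r-1$ members. The two lattices have equally many such chains with $j$ members for each $j\leq r-2$. For $j=r-1$, the numbers are $s_w(M)$ and $s_w(N)$, which differ. By Philip Hall's theorem, the two M\"obius numbers differ, so one of them is nonzero. A finite distributive lattice with nonzero M\"obius number is Boolean \cite[Sections 3.8 and 3.9]{EC1}. Both lattices have a chain with $j=r-2$, so the Boolean one has at least $r-1$ atoms. These atoms partition the ground set, and their ranks sum to $r$. So one of $M$ and $N$ has at least $r-1$ connected components.

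The Tutte polynomial of a nonempty connected matroid has no constant term and has a nonzero linear part \cite{Crapo}. So the number of components of a matroid is the least degree of a term in its Tutte polynomial, and both $M$ and $N$ have at least $r-1$ components. Each component is tight. Hence each of $M$ and $N$ is the direct sum of $r-2$ copies of $U_{1,2}$ and a matroid of rank $2$ on four elements. These last two matroids have the same $S_1$, and so the same $\G$-invariant by Theorem \ref{thm:kappa}. Therefore $\Delta=0$, a contradiction.
\end{proof}

\begin{ex}
The rank-$3$ matroids $M_1$ and $M_2$ in \cite[Figure 2]{BK}, which are due to Brylawski, have seven elements, the same Tutte polynomial, and different $\G$-invariants. Hence $\kappa_S(n,3)=2$ for all $n\geq7$, while $\kappa_S(6,3)=1$.
\end{ex}

We do not claim that the constants in Theorem \ref{thm:kappa} are best possible. In particular, we do not know whether $\kappa_S(2r,r)/r$ tends to $1$.

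\section{Detecting direct summands}\label{sec:summands}

Merino, de Mier, and Noy \cite{MMN} proved that the Tutte polynomial of a connected matroid is irreducible. Bonin and Kung \cite[Section 8]{BK} noted that $\G(M)$ therefore reveals whether $M$ is a direct sum, and asked whether it determines the $\G$-invariants of the summands. Radford's theorem and Crapo's beta invariant give a short answer.

\begin{thm}
If $M$ is nonempty and connected, then $\G(M)$ is irreducible in the shuffle algebra. Consequently, for every matroid $M$, the multiset of $\G$-invariants of the connected components of $M$ is determined by $\G(M)$.
\end{thm}

\begin{proof}
Suppose that $M$ is connected and that $\G(M)$ is the product of two nonunits. The shuffle algebra is a domain graded by $n$ and by $r$, so both factors are homogeneous in both gradings, and each has positive length $n$. By Lemma \ref{lem:nested}, we can write them as $\sum\lambda_u\G(N_u)$ and $\sum\mu_v\G(N_v)$, where the matroids $N_u$ and $N_v$ are nonempty. Then $\G(M)=\sum\lambda_u\mu_v\,\G(N_u\oplus N_v)$. The Tutte polynomial $T$ is a linear function of the $\G$-invariant, so
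\[
T(M)=\Bigl(\sum\lambda_uT(N_u)\Bigr)\Bigl(\sum\mu_vT(N_v)\Bigr).
\]
Neither factor has a constant term, so $T(M)$ has no linear term. This contradicts the connectivity of $M$ \cite{Crapo}.

For an arbitrary matroid $M$, the $\G$-invariants of its components thus give a factorization of $\G(M)$ into irreducibles. A polynomial ring has unique factorization, so the factors are determined up to order and scalars. The scalars are fixed because the coefficients of the $\G$-invariant of a matroid on $n$ elements sum to $n!$.
\end{proof}

\end{document}
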